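# Jet transversality for Laplace eigenvalues and eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürst, Hekkelman and Leimbach proved that, for a generic metric, the Laplace eigenvalues are rationally independent and the products of eigenfunctions are linearly independent. We prove a Thom-type multijet transversality theorem for any finite number of eigenvalues and eigenfunctions jointly, valid in every conformal class. It implies that, outside a set of metrics of infinite codimension, no nonzero polynomial in the eigenfunctions vanishes to infinite order at any point. It also implies that, for a generic metric on a $d$-manifold, any $2d+1$ orthonormal nonconstant eigenfunctions give an embedding. Finally, we answer the question of Fürst, Hekkelman and Leimbach on isospectral manifolds.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $d\ge2$. Let $\mathcal G$ be **either the set of all smooth metrics on $M$ or a single conformal class**. In both cases $\mathcal G$ is the set of positive definite sections of a vector bundle $V$, namely $S^2T^*M$ or $\mathbb Rg_0$. It is therefore open in the separable Fréchet space $\mathcal V=C^\infty(M;V)$. *Generic* means "in a residual set".

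The nonzero eigenvalues of $\Delta_g\geq 0$ are $\lambda_1\le\lambda_2\le\cdots$. Eigenfunctions are always real and nonconstant. An *eigenbasis* is any orthonormal sequence $(e_i)_{i\ge1}$ with $\Delta_ge_i=\lambda_ie_i$. Multiple eigenvalues are allowed.

### Previous results

Uhlenbeck [Uh] proved that generically the spectrum is simple and each eigenfunction is Morse, with $0$ as a regular value. For simplicity in a conformal class see [BW, BU]. The strongest extensions known to us are the following.

* **Fürst, Hekkelman and Leimbach [FHL].** For generic $g\in\mathcal G$, the rational powers of the $\lambda_i$ are linearly independent over $\mathbb Q$, and the products $e^\alpha=\prod e_i^{\alpha_i}$ are linearly independent on $M$. Their Remark 1 also gives generic algebraic independence of the $\lambda_i$. They leave open whether there are non-isometric isospectral manifolds with these properties.
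* **Greilhuber and Kepplinger [GK].** Outside a set of metrics of infinite codimension, there is no quadratic relation among the members of a basis of one eigenspace.
* **Agrachev, Da Ponte, Lerario and Testa [ADLT].** In the space of all metrics, every generic scale-invariant property of smooth functions holds generically for each individual eigenfunction.
* **Bates [Ba] and Portegies [Po].** Finitely many eigenfunctions embed $M$. Their bounds on the number needed depend on the geometry of $g$.

### New results

Maps on Fréchet spaces are called $C^1$, or smooth, when the corresponding directional derivatives exist and are jointly continuous. The next definition is in the spirit of [BM].

**Definition.** A set $S\subset\mathcal G$ has *codimension at least $c$* if it is covered by countably many sets of the form
$$\{g:\ \text{for some }p,\ F(g,p)=0\text{ and }DF(g,p)\text{ is onto}\},$$
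where $F:U\to\mathbb R^{q+c}$ is $C^1$ on an open set $U\subset\mathcal G\times\mathbb R^q$. It has *infinite codimension* if this holds for every $c$.

These classes are closed under countable unions. For $c\ge1$, such a set is meagre and shy in the sense of [HSY]. It is also missed entirely by a generic family of metrics with fewer than $c$ parameters, which is the notion of codimension used in [GK]. See Lemma 1.

**Theorem A.**

(a) *Outside a set of metrics of infinite codimension, every eigenbasis has the following property: no nonzero polynomial in $e_1,e_2,\dots$ vanishes to infinite order at any point. Consequently, the products $e^\alpha$ are linearly independent on every subset of $M$ of Hausdorff dimension greater than $d-1$.*

(b) *For generic $g$, a nonzero polynomial of degree at most $D$ in any $n$ of the $e_i$ vanishes at each point to order at most $D\big(\binom{n+D}{D}+d-1\big)$.*

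(c) *Fix a chart and a frame of $V$ over it. Outside a set of infinite codimension, the following holds for every eigenbasis. The functions $\partial^\beta e_i$ with $i\geq1$ and $\beta_d\le1$, together with the components of $g$ and all their partial derivatives, are algebraically independent over $\mathbb R$ on every nonempty open subset of the chart.*

(d) *For every $c\geq1$, the set of metrics with $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\lambda_1,\dots,\lambda_N)\le N-c$ for some $N$ has codimension at least $c$.*

Part (a) and the case $c=1$ of (d) imply the Main Theorem of [FHL]. Indeed, finitely many distinct rational powers of the $\lambda_i$ are distinct Laurent monomials in algebraically independent numbers $\lambda_i^{1/m}$. Part (a) also contains the result of [GK] quoted above.

Nodal sets show that the threshold $d-1$ in (a) is optimal. Part (c) is optimal because the eigenvalue equation expresses all remaining derivatives of $e_i$ through the listed ones.

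**Theorem B (Whitney's theorem for eigenfunctions).** *For generic $g\in\mathcal G$:*

* *any $2d+1$ of the $e_i$, for instance the first $2d+1$, embed $M$ in $\mathbb R^{2d+1}$;*
* *any $2d$ of them immerse $M$;*
* *$0$ is a regular value of $(e_{i_1},\dots,e_{i_n})$ for all $i_1<\dots<i_n$, so all nodal sets are in general position.*

*More generally, for $n>2d$, the metrics admitting $n$ orthonormal eigenfunctions that do not embed $M$ form a set of codimension at least $n-2d$.*

Both theorems follow from one statement. Fix $n\geq1$ and $s,k\ge0$. Let $\mathcal J_n$ be the set of tuples
$$\big(z,\ (x_a,\ j^kg(x_a),\ j^kf(x_a))_{a=1}^s\big).$$
Here $z\in\mathbb R^n$, the $x_a$ are distinct points of $M$, and the jets are those of a metric $g\in\mathcal G$ and a map $f:M\to\mathbb R^n$. We require that the $(k-2)$-jet of $(\Delta_g-z_i)f_i$ vanish at each $x_a$. There is no condition if $k<2$.

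In charts, these equations can be solved recursively for the $\partial^\beta f_i(x_a)$ with $\beta_d\ge2$, because $g^{dd}>0$. So $\mathcal J_n$ is a manifold with local coordinates
$$z,\qquad x_a,\qquad \partial^\beta g(x_a)\ \ (|\beta|\le k),\qquad\partial^\beta f_i(x_a)\ \ (|\beta|\le k,\ \beta_d\le1).\tag{1}$$
Orthonormal eigenfunctions $f=(f_1,\dots,f_n)$ of $g$, together with their eigenvalues $z$, define a map $j_{g,f}:M^{(s)}\to\mathcal J_n$. Here $M^{(s)}$ is the space of $s$-tuples of distinct points.

**Theorem C (multijet transversality).** *Let $W\subset\mathcal J_n$ be a submanifold.*

(a) *If $\operatorname{codim}W\ge sd+c$ with $c\geq1$, then the set of $g\in\mathcal G$ for which some $j_{g,f}$ meets $W$ has codimension at least $c$.*

(b) *For generic $g\in\mathcal G$, every $j_{g,f}$ is transverse to $W$.*

Unlike the theorem of [ADLT], this treats arbitrarily many eigenfunctions jointly, holds in a conformal class, and gives codimensions. Their theorem, in turn, covers properties of one eigenfunction that are not determined by finite jets.

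Our last result answers the question in [FHL].

**Theorem D.** *In every dimension $d\ge2$ there are isospectral, non-isometric, closed connected Riemannian manifolds, on each of which the $\lambda_i$ are algebraically independent over $\mathbb Q$ and the products $e^\alpha$ are linearly independent.*

**Method.** We regard the variation of a relation as a pseudodifferential operator and average its symbol over the cosphere, an idea from [FHL]. Obtaining infinite codimension by way of unique continuation follows [GK]. The new step is to prove such statements for arbitrary finite-parameter families of *local* solutions (Proposition 2). These include derivatives of Green's functions, which describe the cokernel of the jet map (Proposition 3).

## 2. Preliminaries

**Lemma 1.**

(a) *Let $S$ have codimension at least $c\ge1$, and let $Q$ be a compact manifold with $\dim Q<c$. Then a generic $\gamma\in C^\infty(Q,\mathcal G)$ misses $S$. Moreover, $S$ is meagre and shy.*

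(b) *Let $F:U\to\mathbb R^m$ be smooth, with $U\subset\mathcal G\times\mathbb R^q$ open. Consider the $g$ for which, at some $p$, we have $F=0$, $DF$ is onto and $D_pF$ is not onto. These $g$ form a meagre set.*

*Proof.* Each regular zero of $F$ has an open neighbourhood $U'$ on which $DF|_{\mathcal H\times\mathbb R^q}$ is onto, for a fixed finite-dimensional $\mathcal H\subset\mathcal V$. It has a smaller neighbourhood $C\times K\subset U'$ with $C$ closed and $K$ compact. Countably many such sets cover the regular zeros, so it suffices to treat one.

(a) The set $S_0=\{g\in C:F(g,p)=0\text{ for some }p\in K\}$ is closed, so missing it is an open condition on $\gamma$. For any $\gamma$, the set
$$\{(t,h,p)\in Q\times\mathcal H\times\mathbb R^q:\ (\gamma(t)+h,p)\in U',\ F(\gamma(t)+h,p)=0\}$$
is a $C^1$ manifold of dimension $\dim Q+\dim\mathcal H-c<\dim\mathcal H$. Its projection to $\mathcal H$ is null. Thus $\gamma+h$ misses $S_0$ for almost every small $h$, which gives density.

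Taking $Q$ to be a point shows that $S_0$ is nowhere dense and meets every translate of $\mathcal H$ in a null set. So $S_0$ is shy, and countable unions of shy sets are shy [HSY].

(b) The set of $g\in C$ such that $F=0$ and $D_pF$ is not onto at some $p\in K$ is closed. If $g_1+h$ belongs to it, with $h\in\mathcal H$, then $h$ is a critical value of the projection
$$\{(h,p):(g_1+h,p)\in U',\ F(g_1+h,p)=0\}\to\mathcal H.$$
By Sard's theorem the set has empty interior. ∎

**Unique continuation** [Ar]. A solution of $\Delta u=\lambda u$ on a connected open set that vanishes to infinite order at a point is zero. Polynomials in $\Delta$ separate distinct eigenvalues, so linearly independent eigenfunctions remain independent on every nonempty open set.

**Smooth dependence.** The operator $\Delta_g:H^{\sigma+2}\to H^\sigma$ depends smoothly on $g$ for every $\sigma$. Hence so do its resolvent and, by contour integration, its spectral projection onto a bounded interval whose endpoints are not eigenvalues. By Gram–Schmidt, the range of this projection locally has an orthonormal frame depending smoothly on $g$.

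**Conformal variations.** A dot denotes the derivative at $t=0$ along $g_t=(1+t\psi)g$. Put $\kappa=(d-2)/2$. Then $\dot\Delta f=-T_f\psi$, where
$$T_f\psi=\kappa\langle\nabla f,\nabla\psi\rangle+(\Delta f)\psi .$$
Integration by parts gives
$$\int u\,T_f\psi=\int\psi\,B(f,u),\qquad B(f,u)=\tfrac d2\,u\Delta f-\kappa\langle\nabla f,\nabla u\rangle.\tag2$$
If a vector-valued function satisfies $\Delta_{g_t}w_t=A_tw_t$, with matrices $A_t$, then
$$(\Delta-A)\dot w=T_w\psi+\dot Aw.\tag3$$

Let $f_1,\dots,f_N$ be an orthonormal basis of a sum of eigenspaces, with $\Delta f_i=z_if_i$. Write $i\sim j$ if $z_i=z_j$. A *block matrix* is one whose entries vanish unless $i\sim j$. Let $R_i$ be the inverse of $\Delta-z_i$ on the orthogonal complement of its kernel, extended by zero on the kernel. It also acts on distributions.

Continue the basis of each eigenspace to an orthonormal frame of the corresponding spectral subspace of $g_t$. Then $A_t$ is a symmetric block matrix. From (2), (3) and the derivative of the orthonormality relations we get
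$$\dot A_{ij}=-\int\psi B(f_i,f_j)\quad(i\sim j),\qquad
\dot f_i=R_iT_{f_i}\psi+\sum_{j\sim i}\Big(K_{ij}-\frac d4\int\psi f_if_j\Big)f_j,\tag4$$
where $K$ is a skew-symmetric block matrix. Every such $K$ occurs, since we may rotate the frames.

## 3. Relations among local solutions

Let $\Omega\subset M$ be nonempty, open and connected. A *family of local solutions* is a pair of $C^1$ maps
$$w:U\to C^\infty(\Omega;\mathbb R^m),\qquad A:U\to\mathbb R^{m\times m},$$
on an open set $U\subset\mathcal G\times\mathbb R^q$, such that $\Delta_gw(g,p)=A(g,p)\,w(g,p)$.

**Proposition 2.** *For each such family there is a set $\mathcal N\subset\mathcal G$ of infinite codimension such that the following hold at every $(g,p)\in U$ with $g\notin\mathcal N$.*

(i) *If $S_{jl}=S_{lj}$ and $P$ are real polynomials with $\sum S_{jl}(w)\langle\nabla w_j,\nabla w_l\rangle+P(w)=0$ on $\Omega$, then $P(w)=0$ on $\Omega$.*

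(ii) *The ideal $I=\{P\in\mathbb R[y_1,\dots,y_m]:P(w)=0\text{ on }\Omega\}$ is invariant under the derivation $L=\sum_j(Ay)_j\,\partial/\partial y_j$.*

(iii) *Let $v=Jw$, where $J$ is a real matrix with $JA=\lambda J$ and $\lambda\in\mathbb R\setminus\{0\}$. If $C$ is a real symmetric matrix and $\sum C_{jl}v_jv_l=0$ on $\Omega$, then $\sum C_{jl}v_j(x)v_l(x')=0$ for all $x,x'\in\Omega$.*

These conclusions are unchanged by an invertible linear substitution of the components of $w$, with $A$ conjugated accordingly.

*Proof.* **The exceptional set.** Put
$$\Phi(g,p,S,P)=\sum S_{jl}(w)\langle\nabla w_j,\nabla w_l\rangle_g+P(w)\in C^\infty(\Omega).$$
Let $\dot\Phi:C_c^\infty(\Omega)\to C^\infty(\Omega)$ send $\psi$ to the variation of $\Phi$ with $(p,S,P)$ fixed. Let $\mathcal N$ be the set of $g$ such that, for some $(p,S,P)$, we have $\Phi=0$ and $\dot\Phi$ has infinite rank.

Once the degrees are bounded, $(p,S,P)$ ranges over a space of some finite dimension $q'$. Fix $c$ and a countable dense subset of $\Omega$. If $\dot\Phi$ has infinite rank, its composition with evaluation at suitable $q'+c$ points of this subset is onto $\mathbb R^{q'+c}$. There are countably many choices of degrees and points, so $\mathcal N$ has codimension at least $c$. This holds for every $c$.

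From now on $g\notin\mathcal N$, so $\Phi=0$ implies that $\dot\Phi$ has finite rank.

**The structure of $\dot w$.** Call a continuous linear map $Z:C_c^\infty(\Omega)\to C^\infty(\Omega)$ *negligible* if, for all $\chi,\chi'\in C_c^\infty(\Omega)$, there is $\sigma_0$ such that $\chi'Z\chi$ is bounded $H^{\sigma_0}\to H^\sigma$ for every $\sigma$.

Continuous finite-rank maps are negligible. The class is closed under sums and under left composition with differential operators. If a classical pseudodifferential operator is negligible, then all homogeneous terms of its symbol vanish. Indeed, a nonzero leading term of order $\rho$ prevents boundedness $H^{\sigma_0}\to H^\sigma$ for $\sigma>\sigma_0-\rho$.

Let $G$ be a properly supported classical parametrix of $\Delta-A$ on $\Omega$. Its principal symbol is $|\xi|^{-2}\mathrm{Id}$. By (3),
$$\dot w=GT_w\psi+G(\dot Aw)+\big(1-G(\Delta-A)\big)\dot w.$$
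The second term has finite rank as a function of $\psi$. The third is negligible: $1-G(\Delta-A)$ is properly supported and smoothing, and by continuity the supremum of $|\dot w|$ on a compact set is bounded by a Sobolev norm of $\psi$. Hence
$$\dot w\equiv GT_w\psi\quad\text{modulo negligible maps}.\tag5$$
The $j$-th component of $GT_w$ has order $-1$, with symbol $i\kappa\,\xi(\nabla w_j)|\xi|^{-2}$ in that order.

**Proof of (i).** Put $\Theta=\sum S_{jl}(w)\langle\nabla w_j,\nabla w_l\rangle$. Then
$$\dot\Phi\psi=-\Theta\psi+2\sum S_{jl}(w)\langle\nabla w_j,\nabla\dot w_l\rangle+\sum\varphi_j\dot w_j$$
for some smooth functions $\varphi_j$. By (5), modulo negligible maps, this is a classical operator of order $0$ with principal symbol
$$-\Theta-2\kappa\sum S_{jl}(w)\,\frac{\xi(\nabla w_j)\,\xi(\nabla w_l)}{|\xi|^2}.$$
Since $\dot\Phi$ has finite rank, this symbol vanishes. Its mean over $|\xi|=1$ is $-(1+2\kappa/d)\Theta$. So $\Theta=0$, and therefore $P(w)=0$.

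**Proof of (ii).** If $P(w)=0$, then
$$0=\Delta(P(w))=(LP)(w)-\sum(\partial_j\partial_lP)(w)\langle\nabla w_j,\nabla w_l\rangle.$$
Now apply (i).

**Proof of (iii).** Multiplying (3) by $J$ gives $(\Delta-\lambda)\dot v=T_v\psi+J\dot Aw$. As in (5), $\dot v\equiv G_\lambda T_v\psi$, where $G_\lambda$ is a parametrix of the scalar operator $\Delta-\lambda$.

The relation $\sum C_{jl}v_jv_l=0$ is of the form $\Phi=0$, so its variation has finite rank. Therefore all homogeneous terms of the symbol of $\sum C_{jl}v_j\,G_\lambda T_{v_l}$ vanish.

Fix $x\in\Omega$ and use normal coordinates centred at $x$. Put
$$\varphi=\sum C_{jl}v_j(x)v_l.$$
Then $\Delta\varphi=\lambda\varphi$ and $\varphi(x)=0$, and we must show that $\varphi=0$. The left symbol at $x$ of the operator above equals that of $G_\lambda T_\varphi$. Thus
$$\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha r(x,\xi)\ \partial_{x'}^\alpha\big[i\kappa\,\xi(\nabla\varphi(x'))+\lambda\varphi(x')\big]_{x'=x}\sim0,\tag6$$
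where $r(x,\xi)=|\xi|^{-2}+\text{(lower order)}$ is the symbol of $G_\lambda$.

Suppose $\varphi\ne0$. By unique continuation it vanishes at $x$ to a finite order $\nu\ge1$. Its leading Taylor term $h$ is a nonzero harmonic polynomial, homogeneous of degree $\nu$. Every harmonic homogeneous polynomial $h'$ of degree $l$ satisfies
$$h'(\partial_\xi)|\xi|^{-2}=(-2)^l\,l!\;h'(\xi)\,|\xi|^{-2l-2}.\tag7$$
This is immediate for $h'=(\zeta\cdot\xi)^l$ with $\zeta\in\mathbb C^d$ and $\zeta\cdot\zeta=0$, and these polynomials span.

If $d\ge3$, the highest-order term in (6) comes from the gradient term with $|\alpha|=\nu-1$. By (7) and Euler's identity it equals
$$i\kappa(-i)^{\nu-1}\sum_b\xi_b\,(\partial_bh)(\partial_\xi)|\xi|^{-2}=i\kappa(2i)^{\nu-1}\nu!\;h(\xi)|\xi|^{-2\nu}.$$
If $d=2$, then $\kappa=0$, and the highest-order term comes from $|\alpha|=\nu$. It equals
$$\lambda(2i)^\nu\nu!\;h(\xi)|\xi|^{-2\nu-2}.$$
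In either case it is nonzero, contradicting (6). ∎

## 4. Proof of Theorem C

Fix $N,s,k$. Define $\widetilde{\mathcal J}_N$ like $\mathcal J_N$, replacing $z$ by a symmetric $N\times N$ matrix $A$ and the equations by $j^{k-2}\big((\Delta_g-A)f\big)(x_a)=0$. It has coordinates as in (1). It contains $\mathcal J_N$ as the submanifold where $A$ is diagonal, which has codimension $\dim O(N)$.

On the open set $\{\lambda_N<\lambda_{N+1}\}\subset\mathcal G$, let $\Pi_g$ be the spectral projection for $\lambda_1,\dots,\lambda_N$. Cover this set by countably many open sets on which the range of $\Pi_g$ has a smooth orthonormal frame $E(g)$. Write $\Delta_gE(g)=A(g)E(g)$. For $O\in O(N)$ and $x\in M^{(s)}$ define the smooth map
$$\mathcal D(g,O,x)=\Big(OA(g)O^{T},\ \big(x_a,\ j^kg(x_a),\ j^k(OE(g))(x_a)\big)_a\Big)\in\widetilde{\mathcal J}_N .$$

**Proposition 3.** *There is a set $\mathcal N_*$ of infinite codimension such that $\mathcal D$ is a submersion at $(g,O,x)$ whenever $g\notin\mathcal N_*$ and $OA(g)O^T$ is diagonal.*

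*Proof.* **Step 1: the exceptional set.** For $0<z<\lambda_{N+1}(g)$ put
$$R_g(z)=\big(\Delta_g(1-\Pi_g)-z\big)^{-1}(1-\Pi_g).$$
This depends smoothly on $(g,z)$ as an operator $H^\sigma\to H^{\sigma+2}$, and $(\Delta_g-z)R_g(z)=1-\Pi_g$.

Fix a finite atlas and a countable base of balls in $M$. Choose one such ball $\Omega$ and $s$ charts. For points $x_a\notin\overline\Omega$ in these charts, consider the distributions
$$\mu_i(\eta)=\sum_{a}\sum_{|\beta|\le k}t_{ia\beta}\,\partial^\beta\eta(x_a),\qquad i=1,\dots,N.\tag8$$
We identify distributions with generalized functions using $d\mathrm{vol}_g$. With the parameter $p=(z_i,x_a,t_{ia\beta})$, put $\tilde u_i=R_g(z_i)\mu_i$ and $w=(E(g),\tilde u)|_\Omega$. On $\Omega$ we have
$$\Delta_g\tilde u_i=z_i\tilde u_i-\sum_j\mu_i(E_j)E_j .$$

The map $(g,p)\mapsto\tilde u_i$ is $C^1$ into a sufficiently negative Sobolev space. For $\chi\in C_c^\infty(\Omega)$,
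$$\chi\tilde u_i=(\Delta_g+1)^{-1}\big((z_i+1)\chi\tilde u_i-\chi\Pi_g\mu_i+[\Delta_g,\chi]\tilde u_i\big).$$
Each application of this identity gains one local derivative. So $\tilde u_i|_\Omega$ is $C^1$ into $C^\infty(\Omega)$, and $w$ is a family of local solutions.

There are countably many such families. Let $\mathcal N_*$ be the union of their exceptional sets from Proposition 2.

**Step 2: reduction.** Fix $(g,O,x)$ as in the statement. Write $f=OE(g)$ and $\Delta f_i=z_if_i$, and use the notation of (4).

The components $(x_a,j^kg(x_a))$ of $\mathcal D$ can be varied arbitrarily. Rotating the frame by $e^{tK}$ fixes these components and gives $\dot A_{ij}=(z_j-z_i)K_{ij}$. This produces arbitrary symmetric entries outside the blocks. So it suffices to show that the range of the differential contains
$$Y=\Big\{(\dot A,\eta):\ j^{k-2}\Big((\Delta-z_i)\eta_i-\sum_{j\sim i}\dot A_{ij}f_j\Big)(x_a)=0\ \text{ for all }i,a\Big\}.$$
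Here $\dot A$ is a symmetric block matrix, and $\eta_i$ is a collection of $k$-jets at $X=\{x_1,\dots,x_s\}$.

Choose $\Omega$ in our base with $\overline\Omega\cap X=\emptyset$. The variations (4), with $\psi\in C_c^\infty(\Omega)$ and $K$ a skew-symmetric block matrix, form a subspace $Y_0\subset Y$ of the range. We show that $Y_0=Y$.

Every linear functional on $Y$ can be written as
$$\ell(\dot A,\eta)=\sum C_{ij}\dot A_{ij}+\sum\mu_i(\eta_i),$$
with $C$ a symmetric block matrix and $\mu_i$ as in (8). Assume that $\ell$ vanishes on $Y_0$. We must show that it vanishes on $Y$.

**Step 3: a relation among local solutions.** Let $b$ be the block matrix with $b_{ij}=\mu_i(f_j)$ for $i\sim j$. Taking $\psi=0$ and $K$ arbitrary in (4) shows that $b$ is symmetric. Put
$$u_i=R_i\mu_i-\sum_jC_{ij}f_j,\qquad\text{so that}\qquad(\Delta-z_i)u_i=\mu_i-\sum_jb_{ij}f_j\quad\text{on }M.\tag9$$
Taking $K=0$ and $\psi$ arbitrary, and using (2), we obtain
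$$\sum_iB(f_i,u_i)-\frac d4\sum b_{ij}f_if_j=0\quad\text{on }\Omega.\tag{10}$$

The difference $u_i-R_g(z_i)\mu_i$ is a linear combination of $f_1,\dots,f_N$. So $(f,u)|_\Omega$ arises from a member of a family in Step 1 by an invertible linear substitution, and Proposition 2 applies to it. Since the $f_j$ are independent on $\Omega$, the transformed matrix is that of the system
$$\Delta f_i=z_if_i,\qquad\Delta u_i=z_iu_i-\sum_jb_{ij}f_j .$$

**Step 4: solving the relation.** For each distinct value $\lambda$ among the $z_i$, consider
$$p_\lambda=\sum_{z_i=\lambda}f_iu_i,\qquad q_\lambda=\sum_{z_i=z_j=\lambda}b_{ij}f_if_j,$$
regarded as quadratic forms in the variables $(f,u)$. The derivation $L$ of Proposition 2 satisfies
$$(L-2\lambda)p_\lambda=-q_\lambda,\qquad(L-2\lambda)q_\lambda=0 .$$

By (10) and Proposition 2(i), $\sum_\lambda(\lambda p_\lambda-\tfrac12q_\lambda)\in I$. The summands lie in distinct generalized eigenspaces of $L$, so by Proposition 2(ii) each lies in $I$. Applying $L-2\lambda$ and using $\lambda\neq0$ gives $q_\lambda\in I$, and then $p_\lambda\in I$.

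Proposition 2(iii), applied to $q_\lambda$, gives $\sum_{z_i=z_j=\lambda}b_{ij}f_i(x)f_j(x')=0$ on $\Omega\times\Omega$. Hence $b=0$.

The matrix of the system is now diagonal, so Proposition 2(iii) also applies to $p_\lambda$. It gives
$$\sum_{z_i=\lambda}\big(f_i(x)u_i(x')+u_i(x)f_i(x')\big)=0\quad\text{on }\Omega\times\Omega .$$
Apply, in the variable $x$, functionals dual to the $f_i|_\Omega$. This shows that $u_i=\sum_j\theta_{ij}f_j$ on $\Omega$ for a block matrix $\theta$. Substituting back shows that $\theta$ is skew-symmetric.

**Step 5: conclusion.** Put $\omega_i=u_i-\sum_j\theta_{ij}f_j$. By (9) and $b=0$, we have $(\Delta-z_i)\omega_i=\mu_i$ on $M$.

Since $d\ge2$, the set $M\setminus X$ is connected. As $\omega_i$ vanishes on $\Omega$, unique continuation shows that it is supported in $X$. The operator $\Delta-z_i$ raises the order of a nonzero point-supported distribution by exactly two. So $\omega_i$ has order at most $k-2$, and is zero if $k<2$.

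For $j\sim i$ we have $R_if_j=0$, and hence $\omega_i(f_j)=-C_{ij}-\theta_{ij}$. Therefore, for $(\dot A,\eta)\in Y$,
$$\ell(\dot A,\eta)=\sum C_{ij}\dot A_{ij}+\sum_i\omega_i\big((\Delta-z_i)\eta_i\big)
=\sum_{i\sim j}\dot A_{ij}\big(C_{ij}+\omega_i(f_j)\big)=-\sum\dot A_{ij}\theta_{ij}=0 .\qquad∎$$

**Proof of Theorem C.** Any $n$ orthonormal eigenfunctions are the first $n$ members of an orthonormal frame of eigenfunctions for the range of $\Pi_g$, for some $N$ with $\lambda_N<\lambda_{N+1}$. So it suffices to treat each of the countably many maps $\mathcal D$.

Let $\widetilde W\subset\mathcal J_N$ be the preimage of $W$ under the forgetful submersion $\mathcal J_N\to\mathcal J_n$. Its codimension in $\widetilde{\mathcal J}_N$ is $\operatorname{codim}W+\dim O(N)$. Cover $\widetilde W$ by countably many open sets in which it is the zero set of a submersion, and compose these submersions with $\mathcal D$.

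In charts for $p=(O,x)$, we obtain countably many smooth maps $F(g,p)$. Here $p\in\mathbb R^q$ with $q=\dim O(N)+sd$, and $F$ takes values in $\mathbb R^{q+\operatorname{codim}W-sd}$. By Proposition 3, all zeros of $F$ with $g\notin\mathcal N_*$ are regular. This proves (a).

In particular, taking $s=0$ and $W=\{z_1=z_2\}$, the spectrum is generically simple. By Lemma 1(b), for generic $g$ the map $(O,x)\mapsto\mathcal D(g,O,x)$ is transverse to $\widetilde W$ in $\widetilde{\mathcal J}_N$.

When the spectrum is simple, a nonzero variation of $O$ produces a nonzero off-diagonal $\dot A$. By contrast, $T\widetilde W$ and the variations of $x$ are tangent to $\mathcal J_N$. So the latter two already span $T\mathcal J_N$. Projecting to $\mathcal J_n$ proves (b). ∎

## 5. Proofs of Theorems A and B

A semialgebraic set is a finite union of submanifolds. Its projections are semialgebraic and have no larger dimension. So we may apply Theorem C(a) to sets that are semialgebraic in the coordinates (1).

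**Theorem A(a) and (b).** By taking real and imaginary parts, it suffices to consider real polynomials. Fix $n,D,m\ge1$ and put $r=\binom{n+D}D$. Let $Z\subset\mathbb R^{nm}$ be the semialgebraic set of $n$-tuples $\gamma(t)$ of polynomials of degree less than $m$ such that
$$P(\gamma(t))=O(t^m)\quad\text{for some }P\ne0\text{ of degree at most }D.$$
We claim that
$$\operatorname{codim}Z\ge\lceil m/D\rceil-(r-1).\tag{11}$$

Fix such a $P$, necessarily of some degree $D'\geq1$. After a linear change of variables and a rescaling, it is monic of degree $D'$ in the last variable. For fixed $\gamma_1,\dots,\gamma_{n-1}$, factor over the complex Puiseux series:
$$P(\gamma(t))=\prod_{j=1}^{D'}\big(\gamma_n(t)-\rho_j(t)\big).$$
If the product has order at least $m$, then some factor has order at least $m/D$. This leaves at most $D$ choices for the first $\lceil m/D\rceil$ coefficients of $\gamma_n$. So for fixed $P$ the codimension is at least $\lceil m/D\rceil$. Letting $P$ range over the unit sphere $S^{r-1}$ gives (11).

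Now take $s=1$ and $k=m-1$, and work in the charts of a finite atlas. Since $d\ge2$, the numbers $\partial_1^jf_i(x)$ with $j<m$ are among the coordinates (1). If $P(f_1,\dots,f_n)$ vanishes to order at least $m$ at $x$, then the Taylor polynomial of $f$ along the first coordinate line through $x$ lies in $Z$. By Theorem C(a), the metrics for which this happens for some $P$, $f$ and $x$ have codimension at least
$$\lceil m/D\rceil-(r-1)-d.$$
Taking $m=D(r+d-1)+1$ proves (b). Letting $m\to\infty$, and taking the union over $n$ and $D$, proves the first assertion of (a).

Suppose a smooth function $F$ vanishes nowhere to infinite order. In each chart its zero set is contained in the countable union of the hypersurfaces $\{\partial^\beta F=0,\ d\partial^\beta F\ne0\}$. The zero set therefore has Hausdorff dimension at most $d-1$. This proves the second assertion of (a).

**Theorem A(c).** Fix $n,k,D$. Let $\zeta(x)$ be the list of the $\partial^\beta g(x)$ and $\partial^\beta f_i(x)$ appearing in (1). Let $r$ be the dimension of the space of polynomials of degree at most $D$ in $\zeta$.

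The tuples $(\zeta_1,\dots,\zeta_s)$ lying in the zero set of a common nonzero polynomial of this space form a semialgebraic set of codimension at least $s-r+1$. Suppose $P(\zeta(x))=0$ on a nonempty open set. Then, for every $s$, this holds at $s$ distinct points of a fixed countable dense subset of the chart.

Prescribing these points imposes $sd$ further conditions in $\mathcal J_n$, and there are countably many choices. By Theorem C(a), the metrics in question have codimension at least $s-r+1$ for every large $s$. Take the union over $n,k,D$.

**Theorem A(d).** If the transcendence degree is at most $N-c$, then $(\lambda_1,\dots,\lambda_N)$ lies in an algebraic subset of $\mathbb R^N$ defined over $\mathbb Q$ and of dimension at most $N-c$. There are countably many such sets. Apply Theorem C(a) with $s=0$. ∎

**Theorem B.** Take $s=2$ and $k=0$. The condition $f(x_1)=f(x_2)$ has codimension $n$. So for $n>2d$, injectivity fails only on a set of metrics of codimension at least $n-2d$.

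Take $s=1$ and $k=1$. For $n\ge2d$, the condition $\operatorname{rank}df<d$ has codimension $n-d+1$. So the immersion property fails only in codimension at least $n-2d+1$. An injective immersion of a closed manifold is an embedding.

Finally, apply Theorem C(b) with $s=1$, $k=0$ and $W=\{f(x_1)=0\}$, for each $n$. ∎

## 6. Proof of Theorem D

We use Sunada's construction [Su] with the classical Fano plane example. Isospectral manifolds with simple spectrum go back to Zelditch [Ze]. See Morozov and Shelukhin [MS] for generic equivariant simplicity under finite groups. We do not use these results; what is new here is the algebraic independence.

The group $\Gamma=GL_3(\mathbb F_2)$ acts 2-transitively on the seven points, and on the seven lines, of the Fano plane. The stabilizers $\Gamma_1$ of a point and $\Gamma_2$ of a line are not conjugate. The two permutation representations on $\mathbb R^7$ are isomorphic, since the incidence matrix is an invertible intertwiner.

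Let $M$ be the product of $T^{d-2}$ and a closed orientable surface of large genus. Then $\pi_1(M)$ surjects onto $\Gamma$, which gives a connected Galois cover $\widetilde M\to M$ with group $\Gamma$. For $l=1,2$, let $\pi_l:M_l=\widetilde M/\Gamma_l\to M$ be the intermediate cover, with metric $\pi_l^*g$. We show that a generic $g\in\mathcal G$ gives the required pair.

Functions on $M_l$ correspond to maps $f:\widetilde M\to\mathbb R^7$ with $f(\gamma x)=\rho(\gamma)f(x)$, where $\rho$ is the relevant permutation representation. The components $f^1,\dots,f^7$ are the values on the seven sheets. In particular, $M_1$ and $M_2$ are isospectral.

By 2-transitivity, $\mathbb R^7=V_0\oplus V_1$, with $V_0$ trivial and $V_1$ absolutely irreducible of dimension six. Hence $\rho(\Gamma)$ spans $\operatorname{End}V_0\oplus\operatorname{End}V_1$. Say that $f$ has *type* $0$ or $1$ if it takes values in $V_0$ or $V_1$, respectively. For every $g$ the Laplacian preserves types.

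Fix $l$, and fix a ball $\Omega\subset M$, identified with one of its lifts to $\widetilde M$. Take local smooth orthonormal frames, consisting of maps of definite type, for the spectral subspaces of $M_l$ belonging to intervals $(0,\Lambda)$. Here $\Lambda$ is rational and not an eigenvalue. The components of these frames, restricted to $\Omega$, give countably many families of local solutions. Let $\mathcal N'$ be the union of their exceptional sets from Proposition 2. It is meagre.

**Eigenvalues.** Let $g\notin\mathcal N'$. Let $e_1,\dots,e_N$ be an orthonormal basis of such a spectral subspace, consisting of eigenfunctions of definite type. Now let $i\sim j$ mean that $e_i$ and $e_j$ have the same eigenvalue and the same type.

Continue each block to nearby metrics $g'$. This gives a smooth symmetric block matrix $A(g')$ whose eigenvalues are the first $N$ nonzero eigenvalues of $\pi_l^*g'$. As in (4), for $\psi\in C_c^\infty(\Omega)$,
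$$\dot A_{ij}=-\int_\Omega\psi\sum_{\sigma=1}^7B(e_i^\sigma,e_j^\sigma)\qquad(i\sim j).$$

Suppose that a symmetric block matrix $C$ annihilates all these variations. Proposition 2(i) gives $\sum C_{ij}\lambda_i\,e_i\cdot e_j=0$ on $\Omega$. Part (ii) separates the eigenvalues. Part (iii) then gives, for each $\lambda$,
$$\sum_{\lambda_i=\lambda_j=\lambda}C_{ij}\;e_i(x)\cdot e_j(x')=0\quad\text{on }\Omega\times\Omega.$$
By unique continuation in each variable, this holds on $\widetilde M\times\widetilde M$.

Replace $x'$ by $\gamma x'$ and take linear combinations over $\gamma\in\Gamma$. The identity then holds with any element of $\operatorname{End}V_0\oplus\operatorname{End}V_1$ applied to $e_j(x')$. So $\sum C_{ij}\,e_i(x)\otimes e_j(x')=0$ in each block, and hence $C=0$.

Thus $A$ is a submersion at $g$ into the symmetric block matrices. On every neighbourhood of $g$, the values of $(\lambda_1,\dots,\lambda_N)$ therefore contain a nonempty open subset of $\mathbb R^N$. The complement of $\mathcal N'$ is dense and $N$ can be arbitrarily large. So, for each nonzero rational polynomial $P$, the closed set $\{g:P(\lambda_1,\dots,\lambda_n)=0\}$ has empty interior. The eigenvalues of $M_l$ are therefore generically algebraically independent.

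**Eigenfunctions.** Take such a $g$ outside $\mathcal N'$, and suppose $P(e_1,\dots,e_N)=0$ on $M_l$. Restrict this relation to one sheet over $\Omega$. The monomials are eigenvectors of $L$ with pairwise distinct eigenvalues $\sum\alpha_i\lambda_i$. By Proposition 2(ii), every monomial occurring in $P$ vanishes on that sheet. Nodal sets are closed and nowhere dense, so $P=0$.

**Non-isometry.** Let $f_1,\dots,f_{2d+1}$ be the first eigenfunctions of $(M,g)$. Apply Theorem C(a) with $s=2$ and $k=0$. For generic $g$, there are no distinct points $x,x'$ and signs $\varepsilon_i$ such that $f_i(x')=\varepsilon_if_i(x)$ for all $i$.

Suppose $\phi:M_1\to M_2$ is an isometry. The spectrum of $M_1$ is simple, so $f_i\circ\pi_2\circ\phi=\varepsilon_i\,f_i\circ\pi_1$ for some signs $\varepsilon_i$. Hence $\pi_2\circ\phi=\pi_1$. The two coverings are then isomorphic, so $\Gamma_1$ and $\Gamma_2$ are conjugate. This is a contradiction. ∎
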